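\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem*{UnnumberedTheorem}{Theorem}
\newtheorem*{Problem}{Problem}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}

\baselineskip=17pt

\title[Character Sums with Mixed Convolutions]{Character Sums with Mixed Convolutions in the Burgess Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We save a power of $p$ in the sum
\[\sum_{a_1,\ldots,a_k\in A}\ \sum_{b_1,\ldots,b_k\in B}\chi(x+a_1b_1+\cdots+a_kb_k)\]
for arbitrary sets $A,B\subset\FF_p^\times$ with $|A|,|B|\geq p^\eps$ and $|A||B|\geq p^{1/4+\eps}$. Here $\chi$ is a non-trivial multiplicative character and $k$ depends only on $\eps$. The exponent $1/4$ is the one Burgess obtained for intervals, and it cannot be lowered without improving his theorem. Similar estimates hold for products of more than two sets and for every bilinear form of large rank. We also show that, for sets of size $p^{1/4}$, the additive convolution $b_1a_1+\cdots+b_ka_k$ gives a power saving for all but $p^{\eps k}$ of the $p^k$ choices of coefficients.
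\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $\chi$ be a non-trivial multiplicative character of $\FF_p$, and write $e_p(u)=e^{2\pi iu/p}$. Many questions about power residues come down to finding cancellation in $\chi$ along a convolution. The basic example is the \emph{Paley sum}
\[S_\chi(A,B)=\sum_{a\in A}\sum_{b\in B}\chi(a+b).\]
Completing one of the variables gives, for any complex weights $\alpha$ and $\beta$,
\begin{equation}\label{completion}
\Big|\sum_{u,v\in\FF_p}\alpha(u)\beta(v)\chi(u+v)\Big|\leq\sqrt p\,\|\alpha\|_2\|\beta\|_2.
\end{equation}
With higher moments and Weil's bound, Karatsuba (see \cite{Kar}) saved a power of $p$ whenever $|A|\geq p^{1/2+\eps}$ and $|B|\geq p^\eps$. Both arguments need the variables to be spread over more than $\sqrt p$ residues. This is the \emph{square-root barrier}.

For intervals one can do much better.

\begin{UnnumberedTheorem}[Burgess \cite{Bu}]
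For each $\eps>0$ there is a $\tau>0$ such that $\sum_{n\in I}\chi(n)\ll_\eps|I|p^{-\tau}$ for every interval $I$ of length at least $p^{1/4+\eps}$.
\end{UnnumberedTheorem}

The proof shifts $I$ by products $ty$, where $t$ runs through a very short interval and $y$ through an interval almost as long as $I$. An arbitrary set admits no such shifts, which suggests the following question.

\begin{Problem}
Is there a convolution of a bounded number of arbitrary sets along which $\chi$ exhibits a power saving throughout Burgess' range?
\end{Problem}

Chang \cite{Ch} carried Burgess' method over to sets of bounded doubling by means of Freiman's theorem. Her result was refined by Shkredov and Volostnov \cite{SV}, by Volostnov \cite{Vo}, and by Schoen and Shkredov. For two equal sets the last of these refinements reads as follows.

\begin{UnnumberedTheorem}[Schoen, Shkredov \cite{SS}]
If $|G|>p^{1/3+\delta}$ and $|G+G|<K|G|$, where $\log^5K\ll\delta^4\log p$, then
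\[S_\chi(G,G)\ll|G|^2\exp\lr{-c(\delta^4\log p/\log^2K)^{1/3}}\]
with an absolute constant $c>0$.
\end{UnnumberedTheorem}

Hanson \cite{Ha} removed the structural hypothesis at the cost of extra variables. He proved that the sum of $\chi(a+b+c)$ over three sets of size $\gg\sqrt p$ is $o(|A||B||C|)$. He also saved a power of $p$ in the sum of $\chi(a+b+cd)$ over four sets of size $p^{\delta}$ with $\delta>\frac12-\frac1{176}$, a range later enlarged by Shkredov and Shparlinski \cite{ShSh}. As Hanson explains, what stands in the way of further power savings is the case of \emph{polynomial} doubling, $|G+G|\leq p^\eta|G|$, about which the theorems above say nothing.

There has also been progress by the polynomial method. Following Hanson and Petridis \cite{HP}, Cochrane \cite{Co} has shown that $|S_\chi(A,B)|<|A||B|$ once $|A|,|B|\geq10p^{2/5}$. This rules out $\chi$ being constant on $A+B$, but it does not give cancellation.

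For additive characters the picture is far more complete.

\begin{UnnumberedTheorem}[Bourgain \cite{Bou}]
Let $\eps>0$ and $d\geq2$. There is a $\tau>0$ such that if $p$ is large, $|A_j|>p^\eps$ for each $j$, and $|A_1|\cdots|A_d|>p^{1+\eps}$, then
\[\Big|\sum_{a_1\in A_1}\cdots\sum_{a_d\in A_d}e_p(a_1\cdots a_d)\Big|\leq|A_1|\cdots|A_d|p^{-\tau}.\]
\end{UnnumberedTheorem}

It follows that a sum of many independent products $a_1\cdots a_d$ is equidistributed, so that $\chi$ cancels along it. Our first theorem shows that for $\chi$ the exponent $1$ can be replaced by $1/4$, which answers the question above.

\begin{Theorem}\label{Products}
Let $\eps>0$ and $d\geq2$. There are $k_0$ and $\tau>0$, depending only on $\eps$ and $d$, such that the following holds for all $k\geq k_0$ and all sufficiently large $p$. Let $A_{ij}\subset\FF_p^\times$, for $1\leq i\leq k$ and $1\leq j\leq d$, be sets with
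\[|A_{i1}|,|A_{i2}|\geq p^\eps\quad\text{and}\quad|A_{i1}|\cdots|A_{id}|\geq p^{1/4+\eps}\]
for each $i$. Then for every $x\in\FF_p$ and all weights $w_i$ bounded by $1$,
\[\Big|\sum_{(a_{ij})\in\prod A_{ij}}\ \prod_{i=1}^kw_i(a_{i1},\ldots,a_{id})\ \chi\Big(x+\sum_{i=1}^ka_{i1}\cdots a_{id}\Big)\Big|\leq p^{-\tau}\prod_{i,j}|A_{ij}|.\]
\end{Theorem}

In particular $\chi(a_1b_1+\cdots+a_kb_k)$ has a power saving over arbitrary sets of size $p^{1/8+\eps}$.

If every $A_{ij}$ is $\{1,\ldots,N\}$, then the sum of products lies between $0$ and $kN^d$. Shifting an interval by such a number changes the character sum over it by at most $2kN^d$. So Theorem \ref{Products} contains Burgess' theorem as stated above, and any exponent smaller than $1/4$ here would give the same exponent there.

Theorem \ref{Products} comes from an estimate in which one factor of each product is held fixed. The simplest case concerns purely additive convolutions.

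\begin{Theorem}\label{Linear}
Let $\eps>0$. There are $k_0$ and $\tau>0$, depending only on $\eps$, such that the following holds for all $k\geq k_0$ and all sufficiently large $p$. If $A_1,\ldots,A_k\subset\FF_p^\times$ each have size at least $p^\eps$, then
\[\max_{x\in\FF_p}\Big|\sum_{a_1\in A_1}\cdots\sum_{a_k\in A_k}\chi(x+b_1a_1+\cdots+b_ka_k)\Big|\leq|A_1|\cdots|A_k|p^{-\tau}\]
for all but at most
\[p^{\eps k}\prod_{i=1}^k\max\lr{1,\frac{p^{1/4}}{|A_i|}}\]
of the vectors $(b_1,\ldots,b_k)\in\FF_p^k$.
\end{Theorem}

Since this bounds the number of exceptions, the coefficients may range over any large subset of $\FF_p^k$, and not just over a Cartesian product. One consequence is that the form in Theorem \ref{Products} need not be diagonal when $d=2$.

\begin{Corollary}\label{Bilinear}
Let $\eps>0$. There are $k_0$ and $\tau>0$, depending only on $\eps$, such that for all sufficiently large $p$, every $n\times n$ matrix $(m_{ij})$ over $\FF_p$ of rank at least $k_0$, and all $A,B\subset\FF_p^\times$ with $|A|,|B|\geq p^\eps$ and $|A||B|\geq p^{1/4+\eps}$, we have
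\[\max_{x\in\FF_p}\Big|\sum_{\mathbf a\in A^n}\sum_{\bb\in B^n}\chi\Big(x+\sum_{i,j}m_{ij}a_ib_j\Big)\Big|\leq(|A||B|)^np^{-\tau}.\]
\end{Corollary}

Behind these results is an estimate for the Paley sum which does allow polynomial doubling. For a non-empty set $G\subset\FF_p$ put
\[\Delta(G)=\frac1{|G|^2}\max_{x,\alpha,\beta}\Big|\sum_{u,v\in G}\alpha(u)\beta(v)\chi(x+u+v)\Big|,\]
where $x\in\FF_p$ and the weights $\alpha,\beta$ are bounded by $1$.

\begin{Theorem}\label{Binary}
Let $\eps>0$ and $d\geq2$. There is an $\eta>0$ such that the following holds for all sufficiently large $p$. Let $A_1,\ldots,A_d\subset\FF_p^\times$ with $|A_1|,|A_2|\geq p^\eps$, and put $P=|A_1|\cdots|A_d|$. Let $G\subset\FF_p$ satisfy $|G+G|\leq p^\eta|G|$, and suppose $a_1\cdots a_d\in G$ for at least $p^{-\eta}P$ of the tuples in $A_1\times\cdots\times A_d$. If
\[P\cdot\max(P,|G|)\geq p^{1/2+\eps},\]
then $\Delta(G)\leq p^{-\eta}$.
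\end{Theorem}

No form of Freiman's theorem is used. The main point is that a set of small doubling which contains many products $ab$ must also contain many products $ty$, where $t$ runs through a very small set and $y$ through a set of size nearly $|A||B|$. These are exactly the shifts that Burgess' argument requires. We produce them from the identity
\begin{equation}\label{identity}
ab+a'b'=(a+\lambda a')b+a'(b'-\lambda b).
\end{equation}
Fixing $a+\lambda a'$ shrinks the range of $a'$, while $b'-\lambda b$ has a larger range than $b$. For a suitable $\lambda$ the gain makes up for the loss.

We should be clear about what is not proved. We obtain no cancellation in $S_\chi(A,B)$ for arbitrary sets of size $\sqrt p$, and no power saving in Hanson's ternary sum. In particular, the vector $(1,\ldots,1)$ may be among the exceptions in Theorem \ref{Linear}. The number $k_0$ is large, and since Theorem \ref{Binary} is proved by a compactness argument we do not compute $k_0$ or $\tau$.

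\section{Background}

We collect the tools we need from \cite{IK} and \cite{TV}, and then put Burgess' argument in a form suited to sets of small doubling. Throughout, $p$ is odd and $\chi(0)=0$. We write $mG$ for the $m$-fold sumset of $G$, and $\lambda\cdot A$ for the dilate of $A$ by $\lambda$. The \emph{doubling} of $G$ is $|G+G|/|G|$. Norms and convolutions on $\FF_p$ are taken with respect to counting measure. A random element of a set is uniformly distributed, and elements chosen at random are independent.

\begin{UnnumberedTheorem}[Weil]
Suppose $f\in\FF_p[X]$ has $n$ distinct roots in $\overline{\FF_p}$, and that the multiplicity of one of them is not divisible by the order of $\chi$. Then $|\sum_{x\in\FF_p}\chi(f(x))|\leq n\sqrt p$.
\end{UnnumberedTheorem}

Our moment estimate has to be uniform in an additive twist. This is possible when the set has small doubling.

\begin{Lemma}\label{Moment}
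Suppose $T\subset\FF_p$ has doubling at most $K$, and put
\[F(\lambda)=\max_{\theta\in\FF_p}\Big|\sum_{t\in T}e_p(\theta t)\chi(\lambda+t)\Big|.\]
If $r$ is a positive integer with $|T|^r\geq\sqrt p$, then
\[\sum_{\lambda\in\FF_p}F(\lambda)^{4r}\ll_rK^r|T|^{4r}\sqrt p.\]
\end{Lemma}

\begin{proof}
Square the sum over $t$, group the terms by the value of $t_1+t_2$, and apply the Cauchy-Schwarz inequality. This removes $\theta$ and gives
\[F(\lambda)^4\leq|T+T|\sum_{t_1+t_2=t_3+t_4}\chi\big((\lambda+t_1)(\lambda+t_2)(\lambda+t_3)^{p-2}(\lambda+t_4)^{p-2}\big).\]
Raise this to the power $r$ and sum over $\lambda$. At most $|T|^{3r}$ tuples in $T^{4r}$ occur. If some entry of a tuple differs from all the others, then the corresponding polynomial has a root of multiplicity $1$ or $p-2$, and Weil's bound applies. There are $O_r(|T|^{2r})$ other tuples, and for these we bound the sum over $\lambda$ by $p$. The total is $O_r\big((K|T|)^r(|T|^{3r}\sqrt p+|T|^{2r}p)\big)$.
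\end{proof}

From additive combinatorics we use Ruzsa's triangle inequality
\[|U-W||V|\leq|U-V||V-W|,\]
and the Pl\"unnecke-Ruzsa inequality, which says that $|mG-nG|\leq K^{m+n}|G|$ when $G$ has doubling at most $K$. The additive energy $E_+(X)$ is the number of solutions to $a+b=a'+b'$ in $X$. The multiplicative energy $E_\times(X)$ is the number of solutions to $ab'=a'b$ in $X$.

\begin{UnnumberedTheorem}[Balog-Szemer\'edi-Gowers]
If $K\geq2$ and $E_+(X)\geq|X|^3/K$, then $X$ has a subset of size at least $K^{-O(1)}|X|$ and doubling at most $K^{O(1)}$.
\end{UnnumberedTheorem}

We also need the Szemer\'edi-Trotter theorem over prime fields, recently proved by Lewko \cite{Le} and independently by Miao and Xie \cite{MX}.

\begin{UnnumberedTheorem}[Lewko; Miao, Xie]
The number of incidences between $m$ points and $n$ lines in $\FF_p^2$ is $O\big((mn)^{2/3}+m+n+mn/p\big)$.
\end{UnnumberedTheorem}

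The next lemma follows from it by the argument of Elekes and Ruzsa \cite{ER}.

\begin{Lemma}\label{Energy}
If $X\subset\FF_p$ has doubling at most $K$ and $|X|\leq K\sqrt p$, then $E_\times(X)\ll K^8|X|^2\log p$.
\end{Lemma}

\begin{proof}
Let $S=X\cup(X+X)$ and $n=|S|\leq2K|X|$. Each solution of $ab'=a'b$ and each $(x,y)\in X^2$ give a collinear triple
\[(x,y),\quad(x+a,y+b),\quad(x+a',y+b')\]
in $S\times S$, and these triples are distinct. So $|X|^2E_\times(X)$ is at most the number of ordered collinear triples in $S\times S$.

Put $j_0=C(1+n^2/p)$ with $C$ a large constant. Triples whose first two points coincide, and triples on lines with fewer than $j_0$ points of $S\times S$, number $O(j_0n^4)$. For $j_0\leq j\leq n$, the incidence theorem shows that $O(n^4/j^3)$ lines contain at least $j$ points. Summing over dyadic $j$, we find $O(n^6/p+n^4\log p)$ triples in all, and the lemma follows.
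\end{proof}

In our version of Burgess' argument the weights are separated by Fourier expansion, a device used for intervals by Fouvry and Michel \cite{FM}. If $f(n)=\sum_\theta\hat f(\theta)e_p(\theta n)$, put $\|f\|_W=\sum_\theta|\hat f(\theta)|$. Parseval's identity gives $\|f*g\|_W\leq\|f\|_2\|g\|_2$.

\begin{Lemma}\label{Burgess}
Let $K\geq2$. Suppose $G\subset\FF_p$ and $T,Y\subset\FF_p^\times$ are non-empty sets of doubling at most $K$, with $|G|\leq K\sqrt p$. Suppose that for some $z$ we have $ty\in z+G$ for at least $|T||Y|/K$ of the pairs $(t,y)\in T\times Y$. If $r$ is a positive integer with $|T|^r\geq\sqrt p$, then
\[\Delta(G)\ll_rK^{O(1)}\lr{\frac{\sqrt p\log p}{|G||Y|}}^{1/4r}.\]
\end{Lemma}

\begin{proof}
A sum occurring in the definition of $\Delta(G)$ can be written as $S=\sum_nw(n)\chi(n)$, where $w$ is supported on $x+2G$ and $\|w\|_W\leq|G|$. Let
\[\varphi=|G|^{-1}1_{z+2G}*1_{-G}.\]
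This function is non-negative, equals $1$ on $z+G$, is supported on $z+2G-G$, and has $\|\varphi\|_W\leq K^{1/2}$. Let $X=x-z+3G-2G$. Then $|G|\leq|X|\leq K^5|G|$, and $X$ has doubling at most $K^{10}$.

Whenever $\varphi(h)\neq0$ we have $S=\sum_{n\in X}w(n+h)\chi(n+h)$. Therefore
\[S\sum_{t\in T}\sum_{y\in Y}\varphi(ty)=\sum_{n\in X}\sum_{y\in Y}\chi(y)\sum_{t\in T}\varphi(ty)w(n+ty)\chi(n/y+t).\]
Expanding $\varphi$ and $w$ on the right in Fourier series gives
\begin{equation}\label{shifted}
\frac{|T||Y|}K|S|\leq K^{1/2}|G|\sum_{\lambda\in\FF_p}\nu(\lambda)F(\lambda),
\end{equation}
where $F$ is as in Lemma \ref{Moment} and $\nu(\lambda)$ counts the pairs $(n,y)\in X\times Y$ with $n/y=\lambda$.

For some $t\in T$, at least $|Y|/K$ of the products $ty$ lie in $z+G$, so $|Y|\leq K|G|$. Separating the terms with $n=0$, and using the Cauchy-Schwarz inequality and Lemma \ref{Energy}, we get
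\[\sum_\lambda\nu(\lambda)^2\leq|Y|^2+\sqrt{E_\times(X)E_\times(Y)}\ll K^{O(1)}|X||Y|\log p.\]
By H\"older's inequality and Lemma \ref{Moment},
\begin{align*}
\sum_\lambda\nu(\lambda)F(\lambda)&\leq(|X||Y|)^{1-1/2r}\Big(\sum_\lambda\nu(\lambda)^2\Big)^{1/4r}\Big(\sum_\lambda F(\lambda)^{4r}\Big)^{1/4r}\\
&\ll_rK^{O(1)}|X||Y||T|\lr{\frac{\sqrt p\log p}{|X||Y|}}^{1/4r}.
\end{align*}
Inserting this in (\ref{shifted}) completes the proof.
\end{proof}

\section{Binary sums}

In Lemma \ref{Burgess} the size of $T$ affects only the choice of $r$. To reach the exponent $1/4$ we must therefore move almost all of the size of $A_1,\ldots,A_d$ into a single factor $Y$. We do this two factors at a time. Among all pairs of sets whose products often lie in a translate of $G$, we choose one for which the product of the two sizes is as large as possible. Such a pair must have small doubling, and (\ref{identity}) then lets us transfer size from one set to the other without loss.

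It is convenient to work along a sequence. In this section $p$ runs through an infinite set of primes, and for each $p$ we are given a set $G\subset\FF_p$ with
\begin{equation}\label{standing}
|G+G|\leq p^{o(1)}|G|,\qquad|G|=p^{\gamma+o(1)},\qquad\gamma\leq1/2.
\end{equation}
Sets and random variables may depend on $p$, but exponents such as $\gamma$ are fixed.

Call a random variable $\zeta$ with values in $\FF_p$ \emph{captured} if
\[\max_z\Pr(\zeta\in z+G)\geq p^{-o(1)}.\]
For any non-empty set $S$, averaging over $z\in S-G$ gives
\[\max_z\Pr(\zeta\in z+G)\geq\frac{|G|}{|S-G|}\Pr(\zeta\in S).\]
By the Pl\"unnecke-Ruzsa inequality, then, $\zeta$ is captured as soon as it lies with probability $p^{-o(1)}$ in a translate of $mG-nG$, for some fixed $m$ and $n$.

Call a tuple $(x_1,\ldots,x_m)$ of non-negative reals \emph{admissible} if, along some infinite subsequence, there are non-empty sets $B_j\subset\FF_p^\times$ with $|B_j|\geq p^{x_j-o(1)}$ such that the product $b_1\cdots b_m$ of random elements $b_j\in B_j$ is captured. We call these sets \emph{witnesses}. Three facts will be used.
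\begin{enumerate}
\item[(i)] The admissible tuples of a given length form a closed set, by a diagonal argument.
\item[(ii)] Permuting the entries preserves admissibility. So does deleting an entry when $m\geq2$: fix the best value of that variable and absorb it into another set as a dilation.
\item[(iii)] Every entry of an admissible tuple is at most $\gamma$. Indeed, once the other variables are fixed, the product lies in $z+G$ for at most $|G|$ values of $b_j$.
\end{enumerate}

The following lemma converts random variables into sets.

\begin{Lemma}\label{Sets}
Let $\xi$ and $\omega$ be independent random variables in $\FF_p$ with $\Pr(\xi\omega\in S)\geq\kappa$. Then the set
\[D=\{t\in\FF_p^\times:\Pr(t\omega\in S)\geq\kappa/2\}\]
satisfies
\[|D|+1\geq\frac{\kappa^2}4\Big(\sum_t\Pr(\xi=t)^2\Big)^{-1}.\]
\end{Lemma}

\begin{proof}
We have $\Pr(\xi\in D\cup\{0\})\geq\kappa/2$. Now apply the Cauchy-Schwarz inequality.
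\end{proof}

We come to the main step. The idea of advancing a dilation parameter from $\lambda$ to $\lambda+1$ is borrowed from proofs of the sum-product theorem; see \cite{BKT} and \cite{GK}.

\begin{Lemma}\label{Transfer}
Suppose $(x_1,\ldots,x_m)$ is admissible, where $m\geq2$, and let $0<\rho\leq\min(x_1,x_2)$. Then there is a $\sigma\geq x_1+x_2$ such that
\[(\sigma-\rho,\rho,x_3,\ldots,x_m)\]
is admissible, with witnesses of which the first two have doubling $p^{o(1)}$.
\end{Lemma}

\begin{proof}
Let $\mathcal R$ be the set of pairs $(x,y)$ with $x,y\geq\rho$ such that $(x,y,x_3,\ldots,x_m)$ is admissible. This set is non-empty, symmetric and compact. Let $\sigma$ be the maximum of $x+y$ on $\mathcal R$, and take any $(x,y)\in\mathcal R$ with $x+y=\sigma$. Pass to a subsequence on which there are witnesses. Denote the first two by $A$ and $B$, and let $c$ be the product of random elements of the others, with $c=1$ if $m=2$. By the maximality of $\sigma$, any witnesses for $(x,y)$ satisfy
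\begin{equation}\label{exact}
|A|=p^{x+o(1)},\qquad|B|=p^{y+o(1)}.
\end{equation}

\emph{Step 1: we may assume that $A$ and $B$ have doubling $p^{o(1)}$.}
Suppose $\Pr(abc\in z+G)\geq\kappa=p^{-o(1)}$, and let
\[A'=\{a\in A:\Pr(abc\in z+G)\geq\kappa/2\},\]
where the last probability is over $b$ and $c$. Then $|A'|\geq\kappa|A|/2$. For random $a,a'\in A'$, the Cauchy-Schwarz inequality in $(b,c)$ gives
\[\Pr\big((a-a')bc\in G-G\big)\geq\kappa^2/4.\]
Lemma \ref{Sets}, with $\xi=a-a'$, now provides a set $D\subset\FF_p^\times$ with
\[|D|\geq p^{-o(1)}\frac{|A'|^4}{E_+(A')}\geq p^{x-o(1)}\]
which can replace $A$ as a witness. By (\ref{exact}) we have $|D|=p^{x+o(1)}$, and hence $E_+(A')\geq p^{-o(1)}|A'|^3$. The Balog-Szemer\'edi-Gowers theorem gives a subset of $A'$ of size $p^{x-o(1)}$ and doubling $p^{o(1)}$. By the definition of $A'$, this subset can also replace $A$ as a witness. Make this replacement and repeat the argument for $B$.

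\emph{Step 2: an exchange.}
Let $\lambda\in\FF_p$, depending on $p$, and suppose that along a subsequence
\begin{equation}\label{uv}
|A+\lambda\cdot A|=p^{x+u+o(1)},\qquad|B-\lambda\cdot B|=p^{y+v+o(1)},
\end{equation}
where $x-u\geq\rho$ and $y-v\geq\rho$. Note that $u,v\geq0$. We claim that both $(x-u,y+v)$ and $(x+u,y-v)$ belong to $\mathcal R$. Interchanging $A$ with $B$ and $\lambda$ with $-\lambda$ swaps the two assertions, so we prove only the first.

Again suppose $\Pr(abc\in z+G)\geq\kappa=p^{-o(1)}$. Choose $a,a'\in A$ and $b,b'\in B$ at random, and put $s=a+\lambda a'$ and $\xi=b'-\lambda b$. By the Cauchy-Schwarz inequality in $c$, both $abc$ and $a'b'c$ lie in $z+G$ with probability at least $\kappa^2$. So by (\ref{identity}),
\[\Pr\big((sb+a'\xi)c\in2z+2G\big)\geq\kappa^2.\]
The values of $s$ having fewer than $\kappa^2|A|^2/(2|A+\lambda\cdot A|)$ representations have total probability at most $\kappa^2/2$. Hence we can fix $s$ so that the set
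\[T_0=\{t\in A:s-\lambda t\in A\}\]
has size at least $p^{x-u-o(1)}$, and so that for a random $t\in T_0$,
\[\Pr\big((sb+t\xi)c\in2z+2G\big)\geq\kappa^2/2.\]
The Cauchy-Schwarz inequality in $(b,b',c)$ removes the term $sb$. For random $t,t'\in T_0$ it gives
\[\Pr\big((t-t')\xi c\in2G-2G\big)\geq\kappa^4/4.\]
Fix the best value of $t'$ and put $T=(T_0-t')\setminus\{0\}$. Since $1/|T_0|\leq p^{-\rho+o(1)}$, a random $t\in T$ satisfies $t\xi c\in2G-2G$ with probability at least $p^{-o(1)}$.

It remains to see that $\xi$ is well spread. For each $w\in B-\lambda\cdot B$ fix a representation $w=b_w'-\lambda b_w$. If $(b,b')$ runs over the representations of a single value of $\xi$, and $w$ runs over $B-\lambda\cdot B$, then the pairs $(b+b_w,b'+b_w')$ are distinct elements of $(B+B)^2$. Thus each value of $\xi$ has probability at most
\[\frac{|B+B|^2}{|B|^2|B-\lambda\cdot B|}=p^{-y-v+o(1)}.\]
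Lemma \ref{Sets}, with $\omega=tc$, lets us replace $\xi$ by a random element of a subset of $\FF_p^\times$ of size at least $p^{y+v-o(1)}$. This proves the claim.

\emph{Step 3: the choice of $\lambda$.}
By symmetry we may assume $x\geq y$. If $y=\rho$ then Step 1 finishes the proof, so suppose $y>\rho$. Let
\[M(\lambda)=\max\lr{\frac{|A+\lambda\cdot A|}{|A|},\frac{|B-\lambda\cdot B|}{|B|}},\]
so that $M(0)=1$. Ruzsa's triangle inequality gives
\begin{align*}
|A+(\lambda+1)\cdot A|&\leq|2A+\lambda\cdot A|\leq\frac{|2A-A|}{|A|}|A+\lambda\cdot A|,\\
|B-(\lambda+1)\cdot B|&\leq|B-B-\lambda\cdot B|\leq\frac{|B-2B|}{|B|}|B-\lambda\cdot B|.
\end{align*}
By Step 1, therefore, $M(\lambda+1)\leq p^{o(1)}M(\lambda)$ uniformly in $\lambda$.

The equation $b_1-\lambda b_2=b_3-\lambda b_4$ has at most $p|B|^2+|B|^4$ solutions with $\lambda\in\FF_p$ and $b_i\in B$. So for some $\lambda$ we have $|B-\lambda\cdot B|\geq\frac12\min(|B|^2,p)$. As $y\leq\gamma\leq1/2$, this means that $M(\lambda)\geq p^{y-o(1)}$.

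Now take the least $\lambda\in\{0,1,\ldots,p-1\}$ with $M(\lambda)\geq p^{y-\rho}$. Then $M(\lambda)=p^{y-\rho+o(1)}$, so along a subsequence (\ref{uv}) holds with $\max(u,v)=y-\rho$. Step 2 shows that $(x-u,y+v)$ and $(x+u,y-v)$ both lie in $\mathcal R$. Neither pair can have sum greater than $\sigma$, so $u=v=y-\rho$. The second pair is then $(\sigma-\rho,\rho)$. Applying Step 1 to it gives witnesses of doubling $p^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Binary}]
Suppose the theorem fails for some $\eps$ and $d$. Then there is a sequence of counterexamples with $p\to\infty$ and $\eta\to0$. In particular $\Delta(G)\geq p^{-o(1)}$. Pass to a subsequence on which $|G|=p^{\gamma+o(1)}$ and $|A_j|=p^{x_j+o(1)}$. By (\ref{completion}) we have $\Delta(G)\leq\sqrt p/|G|$, so $\gamma\leq1/2$ and (\ref{standing}) holds. The tuple $(x_1,\ldots,x_d)$ is admissible. Writing $\pi=x_1+\cdots+x_d$, we have
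\begin{equation}\label{budget}
\pi+\max(\pi,\gamma)\geq1/2+\eps.
\end{equation}

Delete the entries equal to zero; at least two entries remain. Let $\rho>0$ be smaller than all of them. As long as there are more than two entries, apply Lemma \ref{Transfer} and delete the entry $\rho$. Then apply the lemma once more. Along a subsequence we obtain sets $Y,T\subset\FF_p^\times$ of doubling $p^{o(1)}$ with
\[|Y|\geq p^{\pi-d\rho-o(1)},\qquad|T|\geq p^{\rho-o(1)},\]
such that the product of random elements of $Y$ and $T$ is captured.

By (iii) we have $\gamma\geq\pi-d\rho$. Since $\rho$ may be taken arbitrarily small, $\gamma\geq\pi$, and (\ref{budget}) becomes $\gamma+\pi\geq1/2+\eps$. Now fix $\rho\leq\eps/2d$, so that $|G||Y|\geq p^{1/2+\eps/2-o(1)}$. Lemma \ref{Burgess} applies with $K=p^{o(1)}$ and $r=\lceil1/\rho\rceil$. It gives $\Delta(G)\leq p^{-\eps/8r+o(1)}$, a contradiction.
\end{proof}

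\section{Long mixed sums}

For $f:\FF_p\to\CC$ define the seminorm
\[\|f\|_\chi=\max_{x\in\FF_p}\Big|\sum_nf(n)\chi(x+n)\Big|.\]
It satisfies $\|f\|_\chi\leq\|f\|_1$ and $\|f*g\|_\chi\leq\|f\|_\chi\|g\|_1$. We need to bound it on a long convolution.

The plan is a flattening argument in the spirit of \cite{Bou} and \cite{BG}. Convolving two functions makes them flatter, except for pieces which live on translates of a common set $G$ of small doubling. If such a piece contributes to the character sum, then by Theorem \ref{Binary} only a few dilates of a given set can concentrate on a translate of $G$. In order to count the exceptional coefficients, we arrange that the possible sets $G$ depend on only one of the two functions.

\begin{Lemma}\label{Decomposition}
There is an absolute constant $C\geq1$ with the following property. Let $K\geq2$ and $M\geq1$, and let $f:\FF_p\to\CC$ satisfy $\|f\|_1\leq1$ and $\|f\|_\infty\leq1/M$. Then there is a family $\mathcal G(f)$ of at most $K^C$ sets, each of size at most $K^CM$ and doubling at most $K^C$, such that for every $g$ with $\|g\|_1\leq1$ and $\|g\|_\infty\leq1/M$ we can write
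\[f*g=h+e+\sum_{j=1}^Jf_j*g_j,\qquad J\leq K^C.\]
Here $|h|\leq|f|*|g|$, $\|h\|_\infty\leq1/(KM)$ and $\|e\|_1\leq9/K$. For each $j$ we have $|f_j|\leq|f|$ and $|g_j|\leq|g|$, and there is a $G\in\mathcal G(f)$ such that $f_j$ and $g_j$ are each supported on a translate of $G$.
\end{Lemma}

\begin{proof}
Let $S=\{n:|f(n)|\geq1/(K^2M)\}$, so that $|S|\leq K^2M$. Start with $R=S$. If $E_+(R)\geq M^3/K^4$, then $|R|\geq M/K^2$ and $E_+(R)\geq|R|^3/K^{10}$. In that case the Balog-Szemer\'edi-Gowers theorem gives a subset of $R$ of size at least $K^{-O(1)}M$ and doubling at most $K^{O(1)}$, which we remove from $R$. Repeating this, we arrive at a partition
\[S=H_1\cup\cdots\cup H_l\cup R,\qquad l\leq K^{O(1)},\qquad E_+(R)<M^3/K^4.\]
Let $\mathcal G(f)$ consist of the sets $H_i-H_i$. The bounds for their size and doubling follow from the Pl\"unnecke-Ruzsa inequality.

Now let $g$ be given, and fix $i\leq l$. If the restriction of $g$ to some translate of $-H_i$ has $\ell^1$ norm greater than $1/(lK^2)$, subtract this restriction from $g$, and continue with what is left. After at most $lK^2$ steps we have a remainder $g_i'$ whose restriction to every translate of $-H_i$ has $\ell^1$ norm at most $1/(lK^2)$. We do this for each $i$, starting from $g$ each time. The terms $f_j*g_j$ are the convolutions of $f1_{H_i}$ with the subtracted pieces. They have the required supports, because $H_i$ and $-H_i$ each lie in a translate of $H_i-H_i$.

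The rest of $f*g$ is
\[h_0=(f1_{\FF_p\setminus S})*g+\sum_{i=1}^l(f1_{H_i})*g_i'+(f1_R)*g,\]
and $|h_0|\leq|f|*|g|$. The first term and the sum over $i$ each have supremum at most $1/(K^2M)$ and $\ell^1$ norm at most $1$. For the last term, the Cauchy-Schwarz inequality on the Fourier side gives
\[\|(f1_R)*g\|_2^2\leq\|(f1_R)*(f1_R)\|_2\|g*g\|_2\leq\frac{E_+(R)^{1/2}}{M^2}\cdot\frac1{M^{1/2}}\leq\frac1{K^2M}.\]
Hence $\|h_0\|_2^2\leq9/(K^2M)$. Let $e$ be the restriction of $h_0$ to the set where $|h_0|>1/(KM)$, and let $h=h_0-e$. Then $\|e\|_1\leq KM\|h_0\|_2^2\leq9/K$.
\end{proof}

The next proposition contains both Theorem \ref{Products} and Theorem \ref{Linear}.

\begin{Proposition}\label{Counting}
Let $\eps>0$ and $d\geq1$. There are $k_0$, $p_0$ and $\tau>0$, depending only on $\eps$ and $d$, such that the following holds for $k\geq k_0$ and $p\geq p_0$. For $1\leq i\leq k$ let $X_i$ be the product of random elements of sets $A_{i1},\ldots,A_{id}\subset\FF_p^\times$. Suppose $N_i=|A_{i1}|\cdots|A_{id}|\geq p^\eps$, and put $Q_i=\max(1,p^{1/4}/N_i)$. For each $i$ and each $b\in\FF_p$, let $\mu_{i,b}:\FF_p\to\CC$ satisfy
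\[|\mu_{i,b}(n)|\leq\Pr(bX_i=n)\qquad(n\in\FF_p).\]
Then the number of $\bb\in\FF_p^k$ with
\begin{equation}\label{bad}
\|\mu_{1,b_1}*\cdots*\mu_{k,b_k}\|_\chi>p^{-\tau}
\end{equation}
is at most $p^{\eps k}Q_1\cdots Q_k$.
\end{Proposition}

\begin{proof}
Let $\eta$ be given by Theorem \ref{Binary} for $d+1$ sets, with $\eps/2d$ in place of $\eps$. With $C$ as in Lemma \ref{Decomposition}, define $L$, $K$ and $\tau$ by
\[L=p^{\min(\eta,\eps/d)/10},\qquad K^{3C+1}=L,\qquad p^{-\tau}=K^{-1/2}.\]
Let $D$ be the least integer with $K^{D-1}\geq p$, and put $m=2^D$. The numbers $\tau$, $D$ and $m$ depend only on $\eps$ and $d$. We assume throughout that $p$ is large.

\emph{Step 1: a biased set accepts few dilates.}
Call $G$ \emph{biased} if it has doubling at most $L$ and $\Delta(G)\geq1/L$. Let
\[\Lambda_i(G)=\{b\in\FF_p:\max_z\Pr(bX_i\in z+G)\geq1/L\}.\]
We claim that for every biased $G$,
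\begin{equation}\label{few}
|\Lambda_i(G)|\leq2p^{\eps/2}Q_i.
\end{equation}

Suppose not, so that $B=\Lambda_i(G)\setminus\{0\}$ has size at least $p^{\eps/2}Q_i$. After relabelling we may assume $|A_{i1}|\geq p^{\eps/d}$. For each $b\in B$, the Cauchy-Schwarz inequality gives
\[\Pr\big(b(a_1-a_1')a_2\cdots a_d\in G-G\big)\geq L^{-2},\]
where $a_j\in A_{ij}$ and $a_1'\in A_{i1}$ are random. Average over $b\in B$, fix the best $a_1'$, and discard the value $a_1=a_1'$. We find that a proportion at least $L^{-2}-p^{-\eps/d}\geq p^{-\eta}$ of the products formed from the $d+1$ sets
\[B,\quad(A_{i1}-a_1')\setminus\{0\},\quad A_{i2},\ \ldots,\ A_{id}\]
lie in $G-G$. The first two sets have size at least $p^{\eps/2d}$, and the product of all the sizes is at least $\frac12p^{1/4+\eps/2}$. Also $G-G$ has doubling at most $L^4\leq p^\eta$. So Theorem \ref{Binary} gives $\Delta(G-G)\leq p^{-\eta}$. Since $G-G$ contains a translate of $G$ and has size at most $L^2|G|$, it follows that $\Delta(G)\leq L^4p^{-\eta}<1/L$. This contradiction proves (\ref{few}).

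\emph{Step 2: among any $m$ coordinates, one is predicted by the others.}
Let $I\subset\{1,\ldots,k\}$ have size $m$, and let $\bb\in\FF_p^k$. Label the leaves of a complete binary tree of height $D$ by the elements of $I$ in increasing order, and identify each vertex with the set of leaves below it. We attach to each vertex $v$ of height $n$ a function $f^v$ such that $\|f^v\|_\infty\leq K^{-n}$ and $|f^v|$ is at most the convolution of the functions $|\mu_{i,b_i}|$ with $i\in v$. At a leaf $i$ we take $\mu_{i,b_i}$. If $v$ has left child $v'$ and right child $v''$, both of height $n$, we apply Lemma \ref{Decomposition} with $f=f^{v'}$, $g=f^{v''}$ and $M=K^n$, and we put $f^v=h$. We make all choices in that lemma by a fixed rule. Then $f^v$ and $\mathcal G(f^v)$ depend on $\bb$ only through $(b_i)_{i\in v}$.

The function at the root has $\ell^1$ norm at most $pK^{-D}\leq1/K$. Replace $f^{v'}*f^{v''}$ by $f^v$ at each of the $m-1$ internal vertices, working upwards. Since all the other factors have $\ell^1$ norm at most $1$, we obtain
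\[\|\mu_{1,b_1}*\cdots*\mu_{k,b_k}\|_\chi\leq\frac1K+\frac{9m}K+mK^C\max\|f_j*g_j\|_\chi.\]
The maximum is over all terms $f_j*g_j$ arising at all vertices, and is taken to be zero if there are none.

Suppose now that $\bb$ satisfies (\ref{bad}). Then at some vertex, with children $v'$ and $v''$, there is a term with $\|f_j*g_j\|_\chi\geq K^{-C-1}$. Let $G\in\mathcal G(f^{v'})$ be the corresponding set. The functions $Mf_j$ and $Mg_j$ are bounded by $1$, and $|G|\leq K^CM$, so
\[\Delta(G)\geq\frac{M^2K^{-C-1}}{|G|^2}\geq\frac1L.\]
Thus $G$ is biased. Moreover $\|g_j\|_1\geq K^{-C-1}\geq1/L$. So the sum of the independent random variables $b_iX_i$, over $i\in v''$, lies in some translate of $G$ with probability at least $1/L$. Fixing all the summands but one, we see that $b_i\in\Lambda_i(G)$ for every $i\in v''$.

For $i\in I$, let $\mathcal L(I,i)$ be the union of the sets $\Lambda_i(G)$, taken over all left children $v$ not containing $i$ and all biased $G\in\mathcal G(f^v)$. This list depends on $\bb$ only through the coordinates in $I\setminus\{i\}$. By (\ref{few}),
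\[|\mathcal L(I,i)|\leq mK^C\cdot2p^{\eps/2}Q_i\leq p^{2\eps/3}Q_i.\]
We have shown that if $\bb$ satisfies (\ref{bad}), then every $I$ of size $m$ contains an index $i$ with $b_i\in\mathcal L(I,i)$.

\emph{Step 3: counting.}
Let $\bb$ satisfy (\ref{bad}). Starting from $\{1,\ldots,k\}$, repeatedly let $I$ consist of the $m$ smallest indices that remain, and delete an index $i\in I$ with $b_i\in\mathcal L(I,i)$. Stop when $m-1$ indices remain. There are at most $m^k$ possible sequences of deletions. Given such a sequence, we recover $\bb$ by choosing the $m-1$ surviving coordinates freely and then restoring the others in reverse order. At the moment when $b_i$ is restored, its list is already determined. Hence the number of $\bb$ satisfying (\ref{bad}) is at most
\[m^kp^m\prod_{i=1}^kp^{2\eps/3}Q_i.\]
This is at most $p^{\eps k}Q_1\cdots Q_k$ once $m\leq p^{\eps/6}$ and $k\geq6m/\eps$.
\end{proof}

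\begin{proof}[Proof of Theorem \ref{Linear}]
This is the case $d=1$ of Proposition \ref{Counting}, with $\mu_{i,b}(n)=\Pr(bX_i=n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Products}]
We treat the variables $a_{i1}$ as coefficients. Let $X_i=a_{i2}\cdots a_{id}$ and $N_i=|A_{i2}|\cdots|A_{id}|\geq p^\eps$. For $b\in A_{i1}$ put
\[\mu_{i,b}(n)=\frac1{N_i}\sum_{\substack{a_{i2}\in A_{i2},\ldots,a_{id}\in A_{id}\\ ba_{i2}\cdots a_{id}=n}}w_i(b,a_{i2},\ldots,a_{id}),\]
and put $\mu_{i,b}=0$ for all other $b$. Apply Proposition \ref{Counting} with $\eps/2$ and $d-1$ in place of $\eps$ and $d$, and let $\tau_0$ be the exponent it provides. The hypotheses give $|A_{i1}|\geq p^\eps Q_i$. So the vectors satisfying (\ref{bad}) make up a proportion at most $p^{-\eps k/2}$ of $A_{11}\times\cdots\times A_{k1}$. Estimating their contribution trivially, we bound the sum in the theorem by
\[\big(p^{-\tau_0}+p^{-\eps k/2}\big)\prod_{i,j}|A_{ij}|.\]
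Any positive $\tau<\min(\tau_0,\eps/2)$ will therefore do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bilinear}]
Let $k=k_0$ and $\tau_0$ be given by Theorem \ref{Linear} with $\eps/2$ in place of $\eps$. Choose an invertible $k\times k$ submatrix of $(m_{ij})$, and fix the variables belonging to the other rows and columns. After relabelling, the argument of $\chi$ is
\[\ell_0(\bb)+\ell_1(\bb)a_1+\cdots+\ell_k(\bb)a_k,\qquad\bb\in B^k,\]
where the $\ell_i$ are affine functions and $\bb\mapsto(\ell_1(\bb),\ldots,\ell_k(\bb))$ is injective. By Theorem \ref{Linear}, the sum over $a_1,\ldots,a_k$ is at most $|A|^kp^{-\tau_0}$ in absolute value, except for at most
\[p^{\eps k/2}\max(1,p^{1/4}/|A|)^k\leq p^{-\eps k/2}|B|^k\]
vectors $\bb$. Summing over $\bb$ and over the fixed variables gives the result.
\end{proof}

\end{document}
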